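# Round and bipartize: a proof by one fractional cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev and Schäfer analysed the vertex cover algorithm that takes an odd cycle transversal $S$ and solves the bipartite remainder exactly. They showed that its tight approximation ratio is $(1+1/\rho)(1-\alpha)+2\alpha$, where $2\rho-1$ is the odd girth of $G/S$ and $\alpha$ is the dual weight inside $S$. We give a short, self-contained proof of the whole theorem, including tightness. The upper bound comes from one explicit fractional cover, checked by the triangle inequality. No structural decomposition of the graph is needed.

## 1. The theorem

Let $G=(V,E)$ be a finite graph, and let $S\subseteq V$ be such that $G-S$ is bipartite, with sides $A$ and $B$. Any bipartition will do.

Let $G/S$ be the graph obtained by identifying $S$ to one vertex $s$, deleting the set $E[S]$ of edges inside $S$, and keeping parallel edges. If $S=\emptyset$, then $s$ is a new isolated vertex. Let $2\rho-1$ be the length of a shortest odd cycle of $G/S$. If there is none, put $\rho=\infty$ and $1/\rho=0$.

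As in [1], the vertex weights have the form

$$
w_v=\sum_{e\ni v}y_e,\qquad\text{where } y\in\mathbb R_{\ge0}^E \text{ and } y(E)=1 .
$$

This is the weight space $Q^W$ of [1]. The usual LP preprocessing reduces arbitrary weights to it (see Section 4). Put $\alpha=y(E[S])$.

The algorithm returns $S$ together with a minimum-weight vertex cover of $G-S$. Its cost, $\mathrm{ALG}$, is therefore the least weight of a vertex cover of $G$ that contains $S$. Let $\mathrm{OPT}$ be the least weight of any vertex cover of $G$, and let $R(w)=\mathrm{ALG}/\mathrm{OPT}$.

For $\rho<\infty$, the extremal weights of [1] are defined as follows. Every shortest odd cycle $C$ of $G/S$ passes through $s$. Traverse $C$ from $s$, and let $y^C$ be $1/\rho$ on its first, third, …, last edge, and $0$ on all other edges of $G$. Let $w^C$ be the resulting vertex weights, and let $\mathcal W$ be the convex hull of all the $w^C$.

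**Theorem (Kashaev and Schäfer [1]).**

**(a)** *For all $G,S,y$ as above,*

$$
R(w)\le\Big(1+\frac1\rho\Big)(1-\alpha)+2\alpha .
$$

*In particular, $R(w)\le 1+1/\rho$ if $S$ is stable.*

**(b)** *Suppose that $S$ is stable. Then equality holds for every $w\in\mathcal W$ if $\rho<\infty$, and for every $w\in Q^W$ if $\rho=\infty$.*

**(c)** *For every $\alpha\in[0,1]$ and $\rho\in\{2,3,\dots,\infty\}$, equality holds for some instance with these parameters and with $G$ non-bipartite.*

### The previous proof

The only proof I know of is the original one, in Sections 4.2 and 4.3 and Appendix A of the arXiv version of [1]. It introduces *pairwise edge-separate* covers, shows that $k$ of them give ratio $1+1/k$, and constructs $\rho$ of them.

The construction sorts the components of $G-S$ into three types and reorients their bipartitions. It then splits the graph into distance layers, adds artificial layers for the unreachable components, and finds the first odd layer adjacent to $S$. Covers of two kinds are assembled from these layers. The case $\rho=\infty$ has its own argument, and both calculations are repeated for non-stable $S$. Part (b) is proved by following all shortest odd cycles through the layers.

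### What is new

- Part (a) follows from the single formula (3) below. It replaces the edge-separate covers, the classification of components and the layers. It treats all $S$ and all $\rho$ together.
- The formula and its verification do not use that $G-S$ is bipartite, so they prove a statement about all graphs. Bipartiteness enters (a) only through the integrality of the bipartite LP. The algorithm itself rests on that fact, and we include its short proof.
- Part (b) also needs no layers. The one cover $B\cup N(S)$ is optimal for every $w\in\mathcal W$.

Sections 2 and 3 contain the complete proof and rely on no cited result. Separately, Section 4 proves a converse to (b) that is not in [1].

**Credit.** Counting weight edge by edge, the use of distances, and the triangle in (c) come from [1]. Shortest odd and even walks are shortest paths in the bipartite double cover, which Nemhauser and Trotter [2] used for this LP. Solving constraints on sums $x_u+x_v$ by shortest paths in a doubled graph is a standard technique; see [3]. The threshold rounding below is folklore; see [4].

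## 2. The upper bound

For every $x\in\mathbb R^V$, the definition of $w$ gives

$$
w\cdot x=\sum_{uv\in E}y_{uv}\,(x_u+x_v). \tag{1}
$$

Applied to the indicator vector of a vertex cover, this shows that $\mathrm{OPT}\ge1$.

A *fractional cover* is a vector $x\in[0,1]^V$ with $x_u+x_v\ge1$ on every edge $uv$. Integrality of the bipartite LP says that

$$
\mathrm{ALG}\le w\cdot x\quad\text{for every fractional cover $x$ that equals $1$ on $S$.} \tag{2}
$$

To see this, choose $t\in(0,1)$ uniformly at random. Take $S$, all $a\in A$ with $x_a\ge t$, and all $b\in B$ with $x_b\ge1-t$. This is a vertex cover, and it contains each vertex $v$ with probability $x_v$. Its expected weight is thus $w\cdot x$.

In view of (1) and (2), we want a fractional cover that equals $1$ at $s$ and has little slack on every edge of $G/S$.

**Lemma.** *Let $H$ be any graph, $s$ a vertex, and $k\ge1$ an integer. Suppose that no odd closed walk through $s$ is shorter than $2k-1$. Then there is $x\in[0,1]^{V(H)}$ with $x_s=1$ and*

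$$
1\le x_u+x_v\le 1+\frac1k\qquad\text{for every edge } uv .
$$

*Proof.* Let $\operatorname{odd}(v)$ and $\operatorname{even}(v)$ be the lengths of a shortest odd walk and a shortest even walk from $s$ to $v$, both capped at $2k-1$. If there is no such walk, the value is $2k-1$. Put

$$
\boxed{\;x_v=\frac12+\frac{1+\operatorname{odd}(v)-\operatorname{even}(v)}{4k}\;} \tag{3}
$$

Both lengths lie in $[0,2k-1]$, so $x_v\in[0,1]$. Also $\operatorname{odd}(s)=2k-1$ and $\operatorname{even}(s)=0$, so $x_s=1$. For an edge $uv$,

$$
x_u+x_v=1+\frac{2+[\operatorname{odd}(u)-\operatorname{even}(v)]+[\operatorname{odd}(v)-\operatorname{even}(u)]}{4k}.
$$

A walk to either end of $uv$ extends by one step to a walk of the opposite parity to the other end. Capping cannot increase the gap between two numbers. Hence both brackets lie in $[-1,1]$. ∎

**Proof of (a).** Let $k\le\rho$ be a positive integer. Every odd closed walk contains an odd cycle, so the Lemma applies to $G/S$. Give every vertex of $S$ the value $x_s=1$. Then $x_u+x_v=2$ on $E[S]$, and $1\le x_u+x_v\le1+1/k$ on all other edges. By $\mathrm{OPT}\ge1$, (2) and (1),

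$$
R(w)\le\mathrm{ALG}\le w\cdot x\le\Big(1+\frac1k\Big)(1-\alpha)+2\alpha . \tag{4}
$$

Take $k=\rho$, or let $k\to\infty$ if $\rho=\infty$. ∎

## 3. Tightness

**Proof of (b).** If $\rho=\infty$, then $1\le\mathrm{OPT}\le\mathrm{ALG}\le1$ by (4). So let $\rho<\infty$.

Let $N(S)$ be the set of neighbours of $S$. Since $S$ is stable, $U=B\cup N(S)$ is a vertex cover of $G$ disjoint from $S$.

Every shortest odd cycle $C$ of $G/S$, traversed in a suitable direction, reads

$$
s,\ a_1,\ b_1,\ \dots,\ a_{\rho-1},\ b_{\rho-1},\ s\qquad(a_i\in A,\ b_i\in B).
$$

The weight $w^C$ is $1/\rho$ on each $a_i$ and each $b_i$, totals $2/\rho$ on $S$, and is zero elsewhere. We make two observations.

- Every cover containing $S$ meets each of the $\rho-1$ disjoint edges $a_ib_i$. Its $w^C$-weight is therefore at least $2/\rho+(\rho-1)/\rho=1+1/\rho$.
- No $a_i$ with $i>1$ is adjacent to $s$, since $s,a_i,b_i,\dots,b_{\rho-1},s$ would be a shorter odd cycle. So $U$ meets $C$ exactly in $a_1,b_1,b_2,\dots,b_{\rho-1}$, and $w^C(U)=1$.

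Both conclusions pass to convex combinations of the $w^C$, because $U$ does not depend on $C$. Hence every $w\in\mathcal W$ has $\mathrm{ALG}\ge1+1/\rho$ and $\mathrm{OPT}\le1$. By Section 2, both are equalities. ∎

**Proof of (c).** Start with a cycle $C$ of length $2\rho-1$, with $S$ one vertex and $y=y^C$. If $\rho=\infty$, start with a single edge, with $S$ one end and $y=1$. By the proof of (b), $\mathrm{OPT}=1$ and $\mathrm{ALG}=1+1/\rho$.

Multiply $y$ by $1-\alpha$. Add a disjoint triangle with $y$-values $\alpha,0,0$, and put its three vertices in $S$. Then $y(E)=1$, $y(E[S])=\alpha$, and $G/S$ is unchanged. The triangle has vertex weights $\alpha,\alpha,0$, so it adds $\alpha$ to $\mathrm{OPT}$ and $2\alpha$ to $\mathrm{ALG}$. Thus

$$
\mathrm{OPT}=1,\qquad \mathrm{ALG}=\Big(1+\frac1\rho\Big)(1-\alpha)+2\alpha .
$$

This completes the proof of the Theorem. ∎

## 4. Complements

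Nothing in this section is used in the proof above.

### Arbitrary weights

For arbitrary $w\ge0$, the algorithm of [1] first finds an optimal fractional cover $x^*$ with values in $\{0,\frac12,1\}$, which exists by [2]. Let $V_0,V_{1/2},V_1$ be its level sets. The algorithm takes $V_1$ and proceeds as above on $G[V_{1/2}]$.

Let $y$ be an optimal dual solution. No edge joins $V_{1/2}$ to $V_0$. By complementary slackness, $y$ vanishes on the edges between $V_{1/2}$ and $V_1$, and $w_v=\sum_{e\ni v}y_e$ for $v\in V_{1/2}$. So the weights on $G[V_{1/2}]$ lie in $Q^W$ after scaling, unless they are all zero, in which case the output is optimal.

Let $\beta\ge1$ be the bound in (a) for $G[V_{1/2}]$. By (4), the output weighs at most

$$
w(V_1)+\tfrac12\,\beta\,w(V_{1/2})\le\beta\,(w\cdot x^*)\le\beta\,\mathrm{OPT}.
$$

### There are no other extremal weights

**Proposition.** *If $S$ is stable, $\rho<\infty$, and $w\in Q^W$ has $R(w)=1+1/\rho$, then $w\in\mathcal W$.*

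We use the max-flow min-cut theorem in path form [5]: the least capacity of a source–sink cut equals the largest total value of a fractional packing of directed source–sink paths within the capacities. The counting step is in the spirit of Hopcroft and Karp [6].

*Proof.* Build a network on $A\cup B$ with a new source $\sigma$ and a new sink $\tau$. Each edge $e$ of $G$ gives arcs as follows, where $a\in A$ and $b\in B$.

- If $e$ joins $S$ to $a$, add $\sigma\to a$ with capacity $y_e$.
- If $e$ joins $S$ to $b$, add $b\to\tau$ with capacity $y_e$.
- If $e=ab$, add $b\to a$ with capacity $y_e$, and $a\to b$ with infinite capacity.

If $X$ is the source side of a cut of finite capacity, then $U=S\cup(A\setminus X)\cup(B\cap X)$ is a vertex cover. The arcs leaving $X$ correspond exactly to the edges with both ends in $U$. By (1), the cut has capacity $w(U)-1\ge\mathrm{ALG}-1\ge1/\rho$. So there is a packing of $\sigma$–$\tau$ paths $P$ with values $f_P>0$ summing to $1/\rho$.

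Each $P$ has the form $\sigma,a_1,b_1,\dots,a_m,b_m,\tau$, and so gives an odd cycle $C_P$ of $G/S$ of length $2m+1$. It therefore uses $m+1\ge\rho$ arcs of finite capacity. The finite capacities sum to $1$. Hence every $P$ uses exactly $\rho$ such arcs, and all such arcs are saturated. This says that every $C_P$ is a shortest odd cycle and that $y=\sum_P\rho f_P\,y^{C_P}$, which is a convex combination. ∎
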